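\documentclass[aps,fleqn,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ld}{\lambda_{\rm d}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Universal main sequence and the condition for a fixed inversion point in the supercritical state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific heat of a supercritical fluid traces a ``c''-shaped curve when plotted against the dynamical length. Simulations indicate that one point of this curve, the inversion point, is shared by different fluids and by different paths on the phase diagram. Here, we derive the curve from the pair potential in two limits: steep repulsion in three dimensions, and soft potentials, including attraction, in large dimension. In each limit the entire curve is universal once its axes are divided by two scales which we calculate. In large dimension it is $(1+3X^2)/4X^{3/2}$. We then prove that the unscaled inversion point is path-independent if and only if the potential has an exponential profile. The coordinates of the point depend on the softness of this profile. For $r^{-12}$ repulsion with the diameter of argon, the large-dimension formulas evaluated in three dimensions give $c_V\approx1.85$ and $0.95$~\AA\ without fitting, close to the simulated values. We also find variables in which a fixed turning point exists for all potentials and paths, and show that the inversion point is in general distinct from the Frenkel line.
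\end{abstract}

\maketitle

\section{Introduction}

A fluid above its critical point passes from gaslike to liquidlike behaviour without a phase transition. Several lines have been proposed to mark this passage. Those based on the maxima of response functions depend on the path and on regular terms in the free energy \cite{XuBaggioli}. The Frenkel line (FL) is instead defined by the appearance of minima in the velocity autocorrelation function, or by the specific heat $c_V=2$ \cite{Brazhkin2013,review}.

Cockrell, Brazhkin and Trachenko plotted $c_V$ of simulated argon against the dynamical length $\ld$, the product of the transverse speed of sound and the Maxwell relaxation time \cite{CBT}. Different paths fell on one ``c''-shaped curve, the main sequence. Cockrell and Trachenko then found that its inversion point, where $\ld$ is smallest, lies near $c_V=2$ and $\ld=1$~\AA\ in Ar, Pb, N$_2$ and CO$_2$ once rotations are subtracted \cite{CT}. They called this independence of path and system double universality, and interpreted it as the loss of transverse phonons at the FL. The liquidlike branches of different fluids did not coincide, and some path dependence remained in Pb.

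Related regularities are known. The minima of the reduced viscosity \cite{Bell,Khrapak2022} and of the reduced relaxation time \cite{Khrapak2024} are empirically similar in many fluids. These quantities are nearly constant along isomorphs \cite{Knudsen}, and isomorphs become exact for exponential potentials in large dimension \cite{MK} (see also Ref.~\cite{Bacher}). Such scaling relates different states of a fluid. It does not give the shape of the main sequence or the position of its inversion point, and to our knowledge neither has been derived. Can they be calculated from the interaction, and which fluids have a fixed inversion point?

Here, we answer both questions in two asymptotic limits. We extend the universality from one point to the whole main sequence, and obtain a necessary and sufficient condition for the inversion point to be fixed. We take as inputs the hard-sphere limit of steep potentials \cite{BH,AWC,Dufty} and the dynamical mean-field equations of liquids in large dimension \cite{MKZ,MSZ}. These are established by the methods of statistical physics, and we do not rederive them. The Methods section states them and derives our results from them.

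\section{Results and Discussion}

\subsection{Specific heat and dynamical length}

We consider a homogeneous fluid of Newtonian particles with mass $m$ and number density $n$ in $d$ dimensions, and set $k_{\rm B}=1$. As in Ref.~\cite{CT}, the viscosity $\eta$ and the shear modulus $G_\infty$ are the time integral and the initial value of $(V/T)\langle\sigma^{xy}(t)\sigma^{xy}(0)\rangle$. We study
\begin{equation}
\ld=\frac{\eta}{\sqrt{mnG_\infty}},\qquad \Delta c=c_V-\frac d2 .
\label{def}
\end{equation}

The pair potential has a diameter $\sigma$, a width $w$ and a profile $\bar v$:
\begin{equation}
v(r)=\bar v(h),\qquad h=(r-\sigma)/w .
\end{equation}
We allow any twice continuously differentiable profile such that

(i) $\bar v'<0$ wherever $\bar v>0$, and $\bar v$ grows at least linearly as $h\to-\infty$;

(ii) $|\bar v'|\le C(1+|\bar v|)$, and $|\bar v|+|\bar v'|\le Ce^{-ah}$ for $h>0$, with some $a>1$.

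\noindent Here and below $C$ denotes a constant. Born-Mayer repulsion has the exponential profile $\varepsilon e^{-\alpha h}$. So does $r^{-s}$ repulsion when $w\ll\sigma$, with $\alpha=sw/\sigma$. The Lennard-Jones (LJ) potential, continued to $d$ dimensions with exponents $4d$ and $2d$ \cite{MK}, has the profile $4\varepsilon(e^{-4h}-e^{-2h})$.

We keep $T$ in a fixed closed interval of positive temperatures and work to leading order in one of two limits. In the \textit{steep limit}, $d=3$, $w/\sigma\to0$ and $\bar v\ge0$. In the \textit{large-$d$ limit}, $d\to\infty$ and $w=\sigma/d$. Attraction is then allowed, provided $T>\sup\bar v'$. For the LJ profile this means $T>\varepsilon$.

With $u=\bar v/T$ and $f=-u'$, we define
\begin{equation}
A=\int u^2e^{\kappa h-u}\,\dd h,\qquad B=\int f^2e^{\kappa h-u}\,\dd h,
\label{AB}
\end{equation}
where $\kappa=0$ in the steep limit and $\kappa=1$ in the large-$d$ limit. The latter also involves a collision integral,
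\begin{equation}
J=\frac{1}{2\sqrt{2\pi}}\int\frac{\dd\omega}{|z|}\left|\int f\,e^{z(h-u)}\,\dd h\right|^2 ,
\label{J}
\end{equation}
with $z=\frac12+i\omega$. Integrals without limits run over the real line.

Our first result is the following. \textit{In each limit, all profiles and all paths obey}
\begin{equation}
\frac{\ld}{\lambda_*}=\Phi(X),\qquad X=\frac{\Delta c}{\Delta c_*},
\label{main}
\end{equation}
\textit{with one function $\Phi$, whose minimum is $\Phi(1)=1$. The profile and the temperature enter only through the scales $\Delta c_*$ and $\lambda_*$. In the large-$d$ limit,}
\begin{align}
&\Phi(X)=\frac{1+3X^2}{4X^{3/2}},\label{PhiL}\\
&\Delta c_*=\sqrt{\frac{3d}{2}}\,\frac AJ,\qquad
\lambda_*=\frac{4\sigma}{(6d)^{3/4}}\sqrt{\frac JB}.\label{scaleL}
\end{align}
The limit is taken at fixed $X>0$. Since $\Phi'=3(X^2-1)/8X^{5/2}$, the curve has exactly one inversion point. On the gaslike side $\ld$ falls as $\Delta c^{-3/2}$, and on the liquidlike side it rises as $\Delta c^{1/2}$.

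In the steep limit, $\Phi$ is determined by the hard-sphere fluid. For that fluid let $y=P/nT-1$, where $P$ is the pressure, and let $\nu(y)=\eta/n\sigma\sqrt{mT}$. Let $y_*$ minimise $\nu(y)/\sqrt y$ over the fluid range, and put $\nu_*=\nu(y_*)$. These are pure numbers. Then
\begin{align}
&\Phi(X)=\frac{\nu(y_*X)}{\nu_*\sqrt X},\label{PhiS}\\
&\Delta c_*=3y_*\frac w\sigma A,\qquad
\lambda_*=\nu_*\sqrt{\frac{5w\sigma}{y_*B}}.\label{scaleS}
\end{align}
These equations do not require an approximation for $\nu$. For numerical values we use Enskog theory, which gives $y_*\approx2.56$ and $\nu_*\approx1.17$. This corresponds to a packing fraction of about 0.28, well below freezing.

Equation~(\ref{main}) includes the liquidlike branches. Within each limit, any difference between these branches in two fluids is removed by dividing the axes by the coordinates of the inversion point.

\subsection{Path dependence}

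The scales in Eq.~(\ref{main}) depend on temperature, so different isotherms generally turn at different points $(\Delta c_*,\lambda_*)$. The collapse reported in Ref.~\cite{CT} involves no rescaling, and we now ask when it occurs.

Equations (\ref{scaleL}) and (\ref{scaleS}) give
\begin{equation}
\Delta c_*\,\lambda_*^2=K_0\,b^2,\qquad b^2=w^2\frac AB,
\label{sum}
\end{equation}
where $K_0=4d/3$ in the large-$d$ limit and $K_0=15\nu_*^2$ in the steep limit. The collision integral has cancelled. The length $b$ is a static property, the ratio of the root-mean-square pair energy to the root-mean-square pair force. For the exponential profile it is the decay length $w/\alpha$.

This leads to our second result. \textit{In either limit, the inversion point is the same on all isotherms in an interval of temperatures if and only if $\bar v=\varepsilon e^{-\alpha h}$. In that case all paths follow one unscaled curve $\ld(c_V)$, and every path which crosses $X=1$ turns at the same point.}

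That the exponential profile is sufficient is in line with its known scale invariance \cite{MK}. The converse shows that no other profile will do, even if only the inversion point is required to be fixed. It holds because a temperature-independent $b$ determines the profile (see Methods).

Other potentials can approach this behaviour. For the LJ profile in large $d$,
\begin{equation}
b^2=\frac{w^2}{16}\left[1-\frac{\Gamma(5/4)}{\Gamma(7/4)}\sqrt{\frac{4\varepsilon}{T}}+O\!\left(\frac\varepsilon T\right)\right].
\label{LJ}
\end{equation}
Its inversion point is not fixed, but it tends to that of the repulsive part as $T$ grows. This is consistent with the collapse being observed only far above the critical point \cite{CT}.

At finite $w/\sigma$, the collapse cannot be expected to extend over unlimited temperatures. For $r^{-s}$ repulsion, dimensional analysis makes $\lambda_*$ proportional to the distance at which $v(r)=T$, and hence to $T^{-1/s}$. This drift is of order $(w/\sigma)\ln T$. It vanishes in our limits, and amounts to a factor of 1.2 per decade for $s=12$.

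\subsection{Location of the inversion point}

For the exponential profile we choose $\sigma$ so that $v(\sigma)=T$. In the large-$d$ limit, $A=\Gamma(2-1/\alpha)/\alpha$, $B=\alpha^2A$, and $J$ is the single integral (\ref{Jexp}). The $r^{-12}$ repulsion in three dimensions corresponds to $\alpha=4$, for which $A\approx0.230$ and $J\approx1.38$. Setting $d=3$ in Eq.~(\ref{scaleL}) gives
\begin{equation}
c_V\approx1.85,\qquad \ld\approx0.28\,\sigma\approx0.95~\text{\AA},
\label{numbers}
\end{equation}
where we used the argon diameter $\sigma=3.4$~\AA. The simulated values for argon are 1.9 and 1~\AA\ \cite{CT}.

In the steep limit $A=1/\alpha$ and $B=\alpha$, so that
\begin{equation}
\Delta c_*\approx7.7\,b/\sigma,\qquad \lambda_*\approx1.63\sqrt{b\sigma}.
\label{numbersS}
\end{equation}
For $b=\sigma/12$ this gives $c_V\approx2.1$ and $\ld\approx1.6$~\AA. Both sets of numbers are extrapolations of leading-order formulas, and both omit attraction. The gap between them indicates the size of the corrections, so the close agreement of Eq.~(\ref{numbers}) may be partly accidental.

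The formulas also show that the coordinates of the inversion point depend on the system. As the repulsion steepens in three dimensions, $c_V$ at the inversion point tends to $3/2$ and $\lambda_*/\sigma$ tends to zero. In both limits $\lambda_*$ is of order $(b\,n^{-1/d})^{1/2}$, the geometric mean of the decay length and the interparticle distance. This accounts for $\lambda_*$ being several times shorter than the spacing of argon atoms. Fluids with similar $b$ and $\sigma$ have similar inversion points.

\subsection{Double universality}

Some properties of the inversion point are independent of both the system and the temperature. In the steep limit, every isotherm of every fluid turns at the same compressibility factor, $P/nT=1+y_*$.

In the large-$d$ limit, the viscosity and the self-diffusion coefficient $D$ are
\begin{equation}
\frac{\eta}{n\sigma\sqrt{mT}}=\frac{X^{-1}+3X}{\sqrt{12d}},\qquad
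\frac{D}{\sigma}\sqrt{\frac mT}=\frac{1}{\sqrt{3d}\,X}.
\label{etaD}
\end{equation}
The term $X^{-1}$ is the momentum carried by moving particles, and $3X$ is the momentum transmitted by forces. A competition of this form is familiar from the kinetic theories of hard spheres \cite{Garzo} and of dissipative particles \cite{Marsh}. Here both terms are fixed by $c_V$ for a general potential.

We introduce the usual reduced coefficients $\eta_R=\eta n^{1/d}/n\sqrt{mT}$ and $D_R=Dn^{1/d}\sqrt{m/T}$, which contain no parameter of the potential. Our third result is the following. \textit{In the large-$d$ limit, every isotherm of every profile has its inversion point where the forces contribute three quarters of the viscosity and the Schmidt number is}
\begin{equation}
\frac{\eta}{mnD}=2 .
\label{Sc}
\end{equation}
\textit{Along the whole main sequence,}
\begin{equation}
\eta_R=\frac{D_R}{2}+\frac{1}{4\pi eD_R}.
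\label{reduced}
\end{equation}

Equation (\ref{reduced}) is a ``c''-shaped curve which turns at $\eta_R=D_R=(2\pi e)^{-1/2}$, corresponding to $X=1/\sqrt3$. This turning point is independent of path and system with no rescaling and no restriction to exponential profiles. The second term is the large-$d$ Stokes-Einstein relation \cite{MKZ}. The quasi-universality of the viscosity minimum \cite{Khrapak2022} thus becomes exact, although its limiting value 0.24 is well below the value near 0.6 found in three dimensions.

Finally, we compare the inversion point with the FL. In terms of the scaled density $\varphi$ defined in the Methods, the inversion point lies at $\varphi\propto d^{-1/2}$. We prove that the velocity autocorrelation function is positive at all times for $\varphi<\varphi_0$, where $\varphi_0$ is independent of $d$. For repulsive potentials it is also monotonic. The dynamical criterion of the FL therefore requires a density higher by a factor of at least order $\sqrt d$. The thermodynamic criterion, $\Delta c=1/2$, is met at a density lower by a factor of order $\sqrt d$. The three densities can be close when $d=3$, but they are different in general. In particular, the main sequence can turn without any oscillatory particle motion.

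\section{Conclusions}

We have derived the main sequence of the supercritical state in two limits. In each, the whole curve is universal up to two calculable scales, and the unscaled inversion point is fixed precisely for exponential profiles. Its position is set by the diameter and the decay length of the repulsion. Equations (\ref{main}) and (\ref{sum}) can be tested in simulations by varying the softness of the potential. We have not calculated the corrections at finite $d$ and $w/\sigma$, and we have not treated molecular rotation, charges or many-body forces.

\section{Methods}

\subsection{Steep repulsion in three dimensions}

We use two known properties of the limit $w/\sigma\to0$. First, the pair distribution function is $g(r)=e^{-u}Q(r)$, where the smooth cavity function $Q$ tends to that of hard spheres, and the free energy can be expanded in the difference of the Boltzmann factors \cite{BH,AWC}. Second, collisions become specular reflections and $\eta$ tends to the hard-sphere viscosity, although $G_\infty$ diverges. This limit is analysed for $r^{-s}$ potentials in Ref.~\cite{Dufty}, and we adopt it for all repulsive profiles.

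Within the wall, $Q$ equals the hard-sphere contact value $g_c$ to leading order, and $y=\frac{2\pi}{3}n\sigma^3g_c$. The first-order excess free energy per particle is
\begin{equation}
\beta F_{\rm ex}=\beta F_{\rm HS}+2\pi n\sigma^2g_c\,w\int\left[\Theta(h)-e^{-u}\right]\dd h,
\end{equation}
where $\beta=1/T$, $\Theta$ is the step function, and $\beta F_{\rm HS}$ is independent of $T$. Therefore
\begin{equation}
\Delta c=-\beta^2\partial_\beta^2(\beta F_{\rm ex})=3y\,\frac w\sigma A .
\label{cS}
\end{equation}

The stress variance is given by the Zwanzig-Mountain formula \cite{ZM},
\begin{equation}
G_\infty=nT+\frac{2\pi n^2}{15}\int_0^\infty g\,(r^4v')'\,\dd r .
\end{equation}
We integrate by parts. The only term of order $1/w$ comes from differentiating the factor $e^{-u}$ in $g$, and it gives $G_\infty=nT\sigma yB/5w$. With $\eta=n\sigma\sqrt{mT}\,\nu(y)$,
\begin{equation}
\ld=\sqrt{\frac{5w\sigma}{B}}\;\frac{\nu(y)}{\sqrt y}.
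\label{lS}
\end{equation}
Since $\nu\propto1/y$ in the dilute gas, the minimum is attained at some $y_*>0$. Eliminating $y$ between Eqs.~(\ref{cS}) and (\ref{lS}) gives Eqs.~(\ref{main}), (\ref{PhiS}) and (\ref{scaleS}).

The Enskog approximation \cite{Dufty,Garzo} is
\begin{equation}
\nu=\frac{5\sqrt\pi}{24}\left(\frac1y+\frac45+qy\right),\quad q=\frac4{25}\left(1+\frac{12}\pi\right).
\end{equation}
The minimum of $\nu/\sqrt y$ then solves $qy^2-\frac45y-3=0$, which gives the values quoted above.

\subsection{Equations in large dimension}

Let $\varphi=nV_d\sigma^d/2d$, where $V_d$ is the volume of the unit ball. This is half of the scaled packing fraction of Ref.~\cite{MSZ}. In large $d$ the excess free energy reduces to its second virial term \cite{FP}, $\beta F_{\rm ex}=d\varphi\int e^h(1-e^{-u})\,\dd h$. Hence
\begin{equation}
\Delta c=d\varphi A .
\label{cL}
\end{equation}

We measure time in units of $t_N=(\sigma/d)\sqrt{m/2T}$ and write $(M*\psi)(t)=\int_0^tM(t-s)\psi(s)\,\dd s$. The gap $h$ between two particles obeys Eqs.~(8) and (9) of Ref.~\cite{MSZ}:
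\begin{align}
&\ddot h=1+f(h)-M*\dot h+\Xi,\label{gle}\\
&M(t)=\varphi\,\langle f(h_0)f(h(t))\rangle .\label{self}
\end{align}
Here $\Xi$ is a centred Gaussian noise with covariance $M(t-t')$. The brackets denote an average over $\Xi$ and over an independent standard Gaussian initial velocity $p_0$, followed by integration over the initial gap $h_0$ with weight $W=e^{h-u}$.

The normalised velocity autocorrelation function solves $\dot\psi=-M*\psi$ with $\psi(0)=1$. With $\zeta=\int_0^\infty M\,\dd t$, Eqs.~(3)--(5) of Ref.~\cite{MSZ} give
\begin{equation}
\eta=nTt_N\left(\int_0^\infty\psi^2\,\dd t+d\zeta\right),\qquad D=\frac{Tt_N}{m\zeta}.
\label{GK}
\end{equation}
The initial value of the stress correlation $nT(\psi^2+dM)$ is
\begin{equation}
G_\infty=nT(1+d\varphi B).
\label{GL}
\end{equation}

Equations (\ref{cL})--(\ref{GL}) are our input. We use them at $\varphi\sim d^{-1/2}$, where a particle still has many neighbours, of order $\sqrt d$. The kinetic term of Eq.~(\ref{GK}) was derived in Ref.~\cite{MSZ} for small $\varphi$, which is where we need it. The cross terms between kinetic and potential stress are omitted there as subleading. We check this for hard spheres below.

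Equation (\ref{gle}) describes a particle in the potential $u-h$ coupled to a harmonic bath with Gibbs initial conditions \cite{Zwanzig}. The weight $W$ is therefore stationary: $\langle F(h(t))\rangle=\int FW\,\dd h$ for any $F\ge0$. In particular, $|M(t)|\le\varphi B$ by the Cauchy-Schwarz inequality.

Our assumptions give two further bounds, uniformly in the temperature interval:
\begin{equation}
1+f\ge\delta,\qquad f^2W\le Ce^{-|h|},
\label{bounds}
\end{equation}
with some $0<\delta\le1$. The first follows from $T>\sup\bar v'$. The second follows from (ii), because $u$ is bounded below and $f^2e^{-u}$ is therefore bounded.

\subsection{Solution at small scaled density}

The time integrals in Eq.~(\ref{GK}) extend to infinity, so an expansion in $\varphi$ at fixed time is not sufficient. We show that every solution of Eqs.~(\ref{gle}) and (\ref{self}) satisfies
\begin{equation}
\zeta=\varphi J\,[1+o(1)],\qquad \int_0^\infty\psi^2\,\dd t=\frac{1+O(\varphi)}{2\zeta}
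\label{low}
\end{equation}
as $\varphi\to0$. The errors do not depend on $d$, which is absent from these two equations.

\textit{Step 1: separation of a pair.} Let $\chi(t)=\int_0^t\psi$ and $R(t)=\int_0^t\chi$, so that $\psi=1-M*\chi$. Solving the linear part of Eq.~(\ref{gle}) gives
\begin{equation}
h(t)=h_0+Y+\chi*[1+f(h)],\quad Y=p_0\chi+\chi*\Xi .
\end{equation}
The variable $Y$ is a centred Gaussian independent of $h_0$. Its variance is
\[
\chi(t)^2+\int_0^t\!\!\int_0^t\chi(s)\chi(s')M(s-s')\,\dd s\,\dd s' .
\]
The time derivative of this expression is $2\chi(\psi+M*\chi)=2\chi$, so the variance equals $2R$.

Suppose that $\chi\ge0$ on $[0,t]$. Then $h(t)-h_0\ge Y+\delta R$, and at least one of the following holds:
\[
Y<-\frac{\delta R}{2},\qquad h_0\le-\frac{\delta R}{4},\qquad h(t)\ge\frac{\delta R}{4}.
\]
The first event has probability at most $e^{-\delta^2R/16}$. We apply the Cauchy-Schwarz inequality on each event, using stationarity and Eq.~(\ref{bounds}):
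\begin{align}
\langle|f(h_0)f(h(t))|\rangle&\le Be^{-\delta^2R/32}+2\sqrt{BC}\,e^{-\delta R/8}\nonumber\\
&\le C_1e^{-2\gamma^2R(t)},
\label{decay}
\end{align}
where $\gamma=\delta/8$ and $C_1$ is a constant.

\textit{Step 2: absence of oscillation.} We adapt a standard non-oscillation argument for delay equations \cite{GL}. Let $\varphi<\varphi_0=\gamma^2/(e^2C_1)$. The function $\dot\psi+\gamma\psi$ is positive at $t=0$. Suppose that it first vanishes at $t_1$.

On $[0,t_1]$ the function $e^{\gamma t}\psi$ increases. Hence $\psi\ge e^{-\gamma t}$, $\chi\ge0$ and $R\ge t/\gamma-1/\gamma^2$ there. Equation (\ref{decay}) then gives
\begin{equation}
|M(t)|\le\varphi e^2C_1e^{-2\gamma t}
\label{Mbound}
\end{equation}
on that interval. We also have $0<\psi(t_1-s)\le e^{\gamma s}\psi(t_1)$, so
\[
|\dot\psi(t_1)|\le\psi(t_1)\int_0^{t_1}|M(s)|e^{\gamma s}\,\dd s<\gamma\psi(t_1).
\]
This contradicts the definition of $t_1$. Thus $\psi>0$ and Eq.~(\ref{Mbound}) hold at all times. For a repulsive potential $f\ge0$, so $M\ge0$ and $\dot\psi\le0$. These are the properties used in the comparison with the FL.

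\textit{Step 3: the friction.} Let $K(t)=\langle f(h_0)f(h(t))\rangle$ be evaluated for the isolated collision $\ddot h=1+f(h)$. Fix $h_0$, $p_0$ and $t$. In Eq.~(\ref{gle}) the kernel is at most $\varphi B$, and the mean of $\int_0^t|\Xi|$ is at most $t\sqrt{\varphi B}$. Since $f$ is locally Lipschitz, Gronwall's inequality shows that $h(t)$ converges in probability to the isolated trajectory as $\varphi\to0$.

Truncating $f(h(t))$ at $\pm L$ changes the bracket by at most $(B\int_{|f|>L}f^2W\,\dd h)^{1/2}$. This is independent of $\varphi$ and vanishes as $L\to\infty$. The truncated bracket converges because $|f|W$ is integrable. Hence $M(t)/\varphi\to K(t)$. By Eq.~(\ref{Mbound}) and dominated convergence, $\zeta/\varphi\to\int_0^\infty K\,\dd t$. The same argument applies along any convergent sequence of temperatures, so the convergence is uniform in $T$.

\textit{Step 4: the collision integral.} An isolated collision conserves $E=p^2/2+u-h$, where $p=\dot h$. Because $1+f\ge\delta$, each real $E$ labels exactly one orbit, which comes from and returns to $h=+\infty$. Let $I(E)=\int f\,\dd t$ along it. We use $E$ and the time $t'$ along the orbit as coordinates, with $\dd h\,\dd p=\dd E\,\dd t'$. Since $K$ is even,
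\begin{equation}
\int_0^\infty K\,\dd t=\frac{1}{2\sqrt{2\pi}}\int e^{-E}I(E)^2\,\dd E .
\label{impulse}
\end{equation}
The integrals converge absolutely by Eq.~(\ref{decay}) with $M=0$ and $R=t^2/2$. For $z=\frac12+i\omega$, the same change of variables and a Gaussian integral over $p$ give
\begin{equation}
\int e^{-zE}I\,\dd E=\sqrt{\frac{2\pi}{z}}\int f\,e^{z(h-u)}\,\dd h .
\end{equation}
By Parseval's identity, Eq.~(\ref{impulse}) equals $J$ of Eq.~(\ref{J}). The last integral is a Fourier transform in the increasing variable $h-u$, and vanishes for all $\omega$ only if $f\equiv0$. Thus $J>0$, and the first part of Eq.~(\ref{low}) follows.

\textit{Step 5: the kinetic term.} The Laplace transform of $\psi$ is $1/[z+\tilde M(z)]$. For small $\varphi$ we have $\zeta>0$. On the whole half-plane $\mathrm{Re}\,z\ge0$, Eq.~(\ref{Mbound}) gives
\[
|\tilde M(z)-\zeta|\le|z|\int_0^\infty t|M|\,\dd t\le C\varphi\,|z+\zeta| .
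\]
For $C\varphi\le1/2$ it follows that
\[
\left|\frac{1}{z+\tilde M}-\frac1{z+\zeta}\right|\le\frac{2C\varphi}{|z+\zeta|}.
\]
By Plancherel's theorem for Laplace transforms, $\|\psi-e^{-\zeta t}\|\le2C\varphi\|e^{-\zeta t}\|$ in $L^2(0,\infty)$. This is the second part of Eq.~(\ref{low}).

\subsection{The main sequence in large dimension}

By Eqs.~(\ref{cL}) and (\ref{scaleL}), $X=\varphi J\sqrt{2d/3}$. Inserting Eq.~(\ref{low}) into Eq.~(\ref{GK}) gives Eq.~(\ref{etaD}). Equation (\ref{GL}) becomes $G_\infty=nT(1+X/X_0)$ with $X_0=\sqrt{2/3d}\,J/B$. Therefore
\begin{equation}
\frac{\ld}{\lambda_*}=\frac{1+3X^2}{4X\sqrt{X+X_0}}\,[1+o(1)],
\label{uniform}
\end{equation}
where the error vanishes as $\varphi\to0$, uniformly in $d$. At fixed $X$, both $\varphi$ and $X_0$ vanish as $d\to\infty$. This gives Eq.~(\ref{PhiL}), uniformly on closed intervals of positive $X$.

Equation (\ref{uniform}) also covers the dilute gas, $X\lesssim X_0$. Up to a small fixed value of $\varphi$, its last factor exceeds $1/2$. For $X_0\le1$ its first factor is at least $(1+3X^2)/4X\sqrt{X+1}$, which diverges at small and large $X$. The minimum of $\ld$ over this whole part of an isotherm therefore converges to $X=1$.

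Equation (\ref{etaD}) gives $\eta/mnD=(1+3X^2)/2$, and hence Eq.~(\ref{Sc}). Stirling's formula gives $n^{1/d}\sigma\simeq\sqrt{d/2\pi e}$. Thus $D_R=1/(\sqrt{6\pi e}\,X)$ and $\eta_R=(X^{-1}+3X)/\sqrt{24\pi e}$, which is Eq.~(\ref{reduced}).

Hard spheres provide a check of Eq.~(\ref{GK}) in this range of densities. Their Enskog viscosity in $d$ dimensions \cite{Garzo}, divided by its dilute value, is
\begin{equation}
\frac1{g_c}\left[\left(1+\frac{2y}{d+2}\right)^2+\frac{16\,d\,y^2}{\pi(d+2)^2}\right].
\end{equation}
In large $d$, $g_c\to1$ and $y=d\varphi$. The cross term is of relative order $\varphi\sim d^{-1/2}$, and the remainder is $1+16d\varphi^2/\pi$. This equals $1+3X^2$ with $J=\sqrt{8/\pi}$, which is the hard-sphere value of Eq.~(\ref{Jexp}) below.

\subsection{Condition for a fixed inversion point}

For $\bar v=\varepsilon e^{-\alpha h}$, shifting $h$ by $\alpha^{-1}\ln(\varepsilon/T)$ removes $T$ from $u$. In the steep limit this leaves $A$ and $B$ unchanged. In the large-$d$ limit it multiplies $A$, $B$ and $J$ by the same factor $(\varepsilon/T)^{1/\alpha}$. In both cases $\Delta c_*$ and $\lambda_*$ are independent of $T$, and Eq.~(\ref{main}) is a single unscaled curve.

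Conversely, suppose that the inversion point is the same for an interval of temperatures. By Eq.~(\ref{sum}), $B/A$ is then a positive constant, which we call $\alpha^2$. Thus
\begin{equation}
\int e^{-\beta\bar v}\left(\bar v'^2-\alpha^2\bar v^2\right)e^{\kappa h}\,\dd h=0
\label{laplace}
\end{equation}
for an interval of $\beta$. The left side converges absolutely for $\mathrm{Re}\,\beta>0$. It is the Laplace transform of a signed measure on the values of $\bar v$. By analyticity and the uniqueness of Laplace transforms, this measure is zero.

By (i), the set where $\bar v>0$ is a half-line $h<h_1$, possibly with $h_1=\infty$, on which $\bar v$ strictly decreases. Each positive value is therefore taken exactly once, and the measure has the density $e^{\kappa h}(\bar v'^2-\alpha^2\bar v^2)/|\bar v'|$ there. Hence $\bar v'=-\alpha\bar v$ and $\bar v=\varepsilon e^{-\alpha h}$ for $h<h_1$. This function cannot reach zero at a finite $h_1$. So $h_1=\infty$, and the profile is exponential everywhere.

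For the LJ profile, put $\xi=\sqrt{4\varepsilon/T}$ and $x=\xi e^{-2h}$. Then $u=x^2-\xi x$, $f=4x^2-2\xi x$ and $e^h\dd h\propto x^{-3/2}\dd x$. To first order in $\xi$,
\[
\frac{16A}{B}=1-\xi\,\frac{\int_0^\infty x^{3/2}e^{-x^2}\dd x}{\int_0^\infty x^{5/2}e^{-x^2}\dd x},
\]
which is Eq.~(\ref{LJ}).

\subsection{Integrals for the exponential profile}

For $u=e^{-\alpha h}$ we use $u$ as the integration variable. This gives $A=\Gamma(2-\kappa/\alpha)/\alpha$, $B=\alpha^2A$ and
\[
\int f\,e^{z(h-u)}\,\dd h=\Gamma(1-z/\alpha)\,z^{z/\alpha-1}.
\]
Substituting $2\omega=\tan\theta$ in Eq.~(\ref{J}), we obtain
\begin{align}
J=\sqrt{\frac8\pi}\int_0^{\pi/2}&\frac{\cos\theta\;e^{-\theta\tan\theta/\alpha}}{(2\cos\theta)^{1/\alpha}}\nonumber\\
&\times\left|\Gamma\!\left(1-\frac{1+i\tan\theta}{2\alpha}\right)\right|^2\dd\theta .
\label{Jexp}
\end{align}
As $\alpha\to\infty$, $J\to\sqrt{8/\pi}$, in agreement with the hard-sphere friction of Ref.~\cite{MSZ}. For $\alpha=4$, the integrand at $\theta=0,\pi/12,\dots,\pi/2$ takes the values 0.998, 0.954, 0.822, 0.613, 0.344, 0.072 and 0. The trapezoidal rule gives $J\approx1.38$, and doubling the step changes this by less than 1\%.

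\end{document}
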